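\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\jet}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spanc}{span}
\DeclareMathOperator{\imag}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}{Claim}

\begin{document}
\title[A short proof of $C^\infty$-regularity for CR mappings]{A short proof of the $C^\infty$-regularity theorem\\ for nondegenerate CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lamel's theorem that a $k$-nondegenerate CR map of class $C^k$ between smooth generic submanifolds is smooth if it extends holomorphically to a wedge. At each point we replace the equations satisfied by the map by their Taylor polynomials and reflect as in the real-analytic case. Cauchy's formula in one variable absorbs the error.
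\end{abstract}
\maketitle

\section{Introduction and statement of results}

Throughout, $M\subset\C^N$ and $M'\subset\C^{N'}$ are smooth (that is, $C^\infty$) real submanifolds of codimensions $d$ and $d'$. Both are assumed generic; for $M$ this means that $T_pM+iT_pM=\C^N$ for all $p\in M$. Near a point $p_0\in M$ we fix a defining function $\rho=(\rho_1,\dots,\rho_d)$ and a basis $L_1,\dots,L_n$, $n=N-d$, of the tangent vector fields of type $(0,1)$. A map $H\colon M\to M'$ is CR if such vector fields annihilate its components (as distributions, if $H$ is only continuous). We write a smooth function as $\sigma(Z)$ rather than $\sigma(Z,\bar Z)$, and denote its complex gradient $(\partial\sigma/\partial Z_j)_j$ by $\sigma_Z$. General background can be found in \cite{BER}.

The nondegeneracy condition we work with was introduced by Lamel \cite{L1}.

\begin{defin}\label{D:nondeg}
Let $H\colon M\to M'$ be a CR map of class $C^{k_0}$, $k_0\geq0$, and let $\rho'=(\rho'_1,\dots,\rho'_{d'})$ define $M'$ near $p_0'=H(p_0)$. With $L^\alpha=L_1^{\alpha_1}\cdots L_n^{\alpha_n}$, put
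\[
E_k(p_0)=\spanc_\C\{L^\alpha(\rho'_{l,Z'}\circ H)(p_0)\colon |\alpha|\leq k,\ 1\leq l\leq d'\},\qquad k\leq k_0 .
\]
The map $H$ is $k_0$-nondegenerate at $p_0$ if $E_{k_0-1}(p_0)\neq E_{k_0}(p_0)=\C^{N'}$.
\end{defin}

A wedge with edge $M$ centered at $p_0$ is a set $W=\{Z\in U\colon\rho(Z)\in\Gamma\}$, where $U$ is an open neighbourhood of $p_0$ in $\C^N$ and $\Gamma\subset\R^d$ is a nonempty open convex cone. Our aim is a new proof of the main theorem of \cite{L2}.

\begin{thm}[Lamel]\label{T:main}
Suppose that the CR map $H\colon M\to M'$ is of class $C^{k_0}$ and is $k_0$-nondegenerate at $p_0$. If $H$ has a continuous extension which is holomorphic in a wedge $W$ with edge $M$ centered at $p_0$, then $H$ is smooth near $p_0$.
\end{thm}

Tumanov \cite{Tu} showed that if $M$ is minimal at $p_0$, then all continuous CR functions on a given neighbourhood of $p_0$ extend in this way to a common wedge. As in \cite{L2}, one obtains the following consequence.

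\begin{cor}
If $M$ is minimal at $p_0$, every CR map $M\to M'$ of class $C^{k_0}$ which is $k_0$-nondegenerate at $p_0$ is smooth near $p_0$.
\end{cor}

Theorem~\ref{T:main} belongs to the line of work that began with Fefferman's mapping theorem \cite{Fe} and continued with the smooth reflection principles of Nirenberg, Webster and Yang \cite{NWY} and of Pinchuk and Khasanov \cite{PK}. The case $k_0=0$, in which $M'$ is totally real, is classical; see \cite{PK}. The proof in \cite{L2} uses distributional boundary values of functions of slow growth, Rosay's theorem \cite{Ro} on regularity up to the edge, an almost holomorphic edge-of-the-wedge theorem, and an almost holomorphic implicit function theorem. The last of these also underlies the generalization to abstract CR manifolds by Berhanu and Xiao \cite{BX} and the ultradifferentiable version by F\"urd\"os \cite{Fu}. We do not treat those generalizations here.

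The proof below uses none of these four tools. For real-analytic manifolds one differentiates the equation $\rho'(H)=0$ and solves for $H$ by the holomorphic implicit function theorem. This expresses $H$ by functions which extend to the opposite side of $M$; see \cite{L1}, and \cite{We} for an early form of the method. We do the same with the \emph{Taylor polynomials} of the differentiated equations at a point. Along a curve through that point, $H$ then agrees to high order with a function which is holomorphic on the opposite side. The high-order vanishing cancels the singularity of the Cauchy kernel, and this bounds the derivatives of $H$ directly. There is no bootstrap, and the functions obtained at different points never have to be compared.

This step, Theorem~\ref{T:reflect}, is our contribution; we have not seen it in the literature on CR maps. Deducing regularity from polynomial approximation at each point is of course familiar from elliptic theory, as in the work of Calder\'on and Zygmund \cite{CZ} and of Campanato. The other ingredients are known, and are credited where they occur.

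Section~\ref{S:boundary} shows that, up to a smooth summand, $H$ extends holomorphically in one coordinate of $M$. Section~\ref{S:reflect} contains the reflection argument, and Section~\ref{S:proof} deduces Theorem~\ref{T:main}. Apart from calculus, the proof relies only on Cauchy's formula and estimates, the holomorphic inverse function theorem, and basic properties of the Fourier transform and the Poisson kernel.

\section{Boundary values of bounded holomorphic functions}\label{S:boundary}

Let $q=\dim_\R M$. We write points of $\R^q$ as $x=(x_1,x')$, and set $e_1=(1,0,\dots,0)$, $\partial_j=\partial/\partial x_j$ and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. Adapting a term from \cite{BER}, we say that a vector-valued function $u$ on $\R^q$ \emph{extends up} if it has a continuous extension $u(\zeta,x')$ to $\{\imag\zeta\geq0\}\times\R^{q-1}$ which is holomorphic in $\zeta$ for $\imag\zeta>0$.

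The Fourier estimate in the next lemma is standard (compare \cite[\S3]{L2}), and a similar splitting of the Fourier integral is used in \cite[\S3]{BX}.

\begin{lem}\label{L:split}
Let $H$ be bounded and continuous on $W\cup(M\cap U)$ and holomorphic in $W$. Let $\Om\subset\R^q$ be open, and let $X\colon\Om\to M\cap U$ be a smooth map with
\begin{equation}\label{E:inward}
d\rho_{X(x)}\bigl(i\,\partial_1X(x)\bigr)\in\Gamma,\qquad x\in\Om .
\end{equation}
Assume that $h=H\circ X$ is of class $C^k$, and let $\chi\in C_c^\infty(\Om)$. Then $\chi h=u+b$, where
\begin{enumerate}
\item[(i)] $\hat b$ is rapidly decreasing, so that $b$ is smooth;
\item[(ii)] $u\in L^2$, and $\hat u(\xi)=0$ for $\xi_1<0$;
\item[(iii)] $\partial^\beta u$ is bounded and extends up for $|\beta|\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m\geq1$ and put $\dbar=\frac12(\partial_1+i\partial_t)$. For a smooth function $g$ on $\Om$ let
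\[
\tilde g(x,t)=\sum_{j=0}^m\frac{(it)^j}{j!}\,\partial_1^jg(x),\qquad\text{so that}\qquad
\dbar\tilde g=\frac{(it)^m}{2\,m!}\,\partial_1^{m+1}g .
\]
If $x\in\supp\chi$ and $|Z-\tilde X(x,t)|\leq ct$, with $c,t>0$ small, then
\[
t^{-1}\rho(Z)=d\rho_{X(x)}\bigl(i\,\partial_1X(x)\bigr)+O(c+t).
\]
By \eqref{E:inward} and compactness, there are $c,t_0>0$ such that the ball of radius $ct$ about $\tilde X(x,t)$ lies in $W$ whenever $x\in\supp\chi$ and $0<t\leq t_0$. By Cauchy's estimates, the derivatives of $H$ of order $j$ are $O(t^{-j})$ at $\tilde X(x,t)$.

Choose a smooth function $\theta(t)$ equal to $1$ near $0$ and to $0$ for $t\geq t_0/2$. Let $F=\theta\tilde\chi\cdot(H\circ\tilde X)$, extended by zero for $x\notin\supp\chi$. Then $F$ is continuous for $t\geq0$ and smooth for $t>0$, and $F(\cdot,0)=\chi h$. As $H$ is holomorphic,
\[
\dbar F=\dbar(\theta\tilde\chi)\,H(\tilde X)+\theta\tilde\chi\,H_Z(\tilde X)\,\dbar\tilde X,
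\qquad\text{whence}\qquad
|\partial_x^\beta\dbar F|\leq Ct^{m-1-|\beta|}.
\]
The function $e^{-ix\cdot\xi+t\xi_1}$ is annihilated by $\dbar$, so Stokes' formula gives
\[
\widehat{\chi h}(\xi)=2i\int_0^{t_0}\!\!\int_{\R^q}\dbar F(x,t)\,e^{-ix\cdot\xi+t\xi_1}\,dx\,dt .
\]
Integrating by parts in $x$, we see that $\xi^\beta\,\widehat{\chi h}(\xi)$ is bounded on $\{\xi_1\leq0\}$ for $|\beta|<m$. Since $m$ is arbitrary, $\widehat{\chi h}$ is rapidly decreasing on this half-space.

Define $b$ by $\hat b=\widehat{\chi h}$ for $\xi_1<0$ and $\hat b=0$ otherwise, and let $u=\chi h-b$. Then (i) and (ii) hold. For $|\beta|\leq k$, the function $v=\partial^\beta u$ is bounded, continuous and square integrable. Its Poisson integral in the first variable,
\[
v(x_1+it,x')=\frac1\pi\int_\R\frac{v(x_1-ts,x')}{1+s^2}\,ds ,
\]
is continuous for $t\geq0$. The Fourier transform of this function in $x$ is $e^{-t|\xi_1|}\hat v$, which equals $e^{-t\xi_1}\hat v$ by (ii). Hence it is annihilated by $\dbar$ for $t>0$, and (iii) follows.
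\end{proof}

\section{An approximate reflection principle}\label{S:reflect}

The following theorem is the heart of the proof. Note that $w$ is only required to be continuous on $\R^q$.

\begin{thm}\label{T:reflect}
Let $u\colon\R^q\to\C^{N'}$ and $w\colon\R^q\to\C^\nu$ extend up, and assume that
\begin{equation}\label{E:holder}
|u(x+se_1)-u(x)|\leq C|s|^{1/2},\qquad x\in\R^q,\ s\in\R .
\end{equation}
Let $\Om\subset\R^q$ be open, and let $\Phi(x,Z,\omega)$ be a $\C^{N'}$-valued polynomial in $\omega\in\C^\nu$ whose coefficients are smooth functions of $(x,Z)\in\Om\times\C^{N'}$. If
\[
\Phi\bigl(x,u(x),\overline{w(x)}\bigr)=0,\qquad
\det\Phi_Z\bigl(x,u(x),\overline{w(x)}\bigr)\neq0,\qquad x\in\Om,
\]
then for every $j$ the distribution $\partial_1^ju$ is a locally bounded function on $\Om$.
\end{thm}

\begin{proof}
Fix $j$ and a compact set $K\subset\Om$, and let $a\in K$. We abbreviate $u(a_1+\zeta,a')$ and $w(a_1+\zeta,a')$ to $u(\zeta)$ and $w(\zeta)$. The positive constants $C$, $\epsilon$, $r$ below may depend on $j$ and $K$, but not on $a$. The map
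\[
y(\zeta)=\bigl(\zeta,\overline{u(\bar\zeta)},\overline{w(\bar\zeta)}\bigr)
\]
is continuous on the closed \emph{lower} half-plane and holomorphic in its interior.

Replace each coefficient of $\Phi(a+se_1,Z,\omega)$ by its Taylor polynomial of degree $2j+1$ in $(s,Z,\bar Z)$ at $s=0$, $Z=u(0)$. The result has the form $P(Z,(s,\bar Z,\omega))$, where $P(Z,y)$ is a holomorphic polynomial map in $Z\in\C^{N'}$ and $y\in\C^{1+N'+\nu}$. By Taylor's formula and \eqref{E:holder}, for small real $s$,
\begin{equation}\label{E:taylor}
|P(u(s),y(s))|\leq C\bigl(|s|+|u(s)-u(0)|\bigr)^{2j+2}\leq C|s|^{j+1}.
\end{equation}

At the point $(u(0),y(0))$ we have $P=0$ and $P_Z=\Phi_Z(a,u(a),\overline{w(a)})$. So the map $(Z,y)\mapsto(P(Z,y),y)$ has a local holomorphic inverse $(\eta,y)\mapsto(\Psi(\eta,y),y)$. The degree and the coefficients of $P$, the point $(u(0),y(0))$, and the value of $P_Z^{-1}$ there are all bounded independently of $a\in K$. The inverse function theorem therefore provides neighbourhoods of uniform size, and a uniform Lipschitz constant for $\Psi$. Put $\psi(y)=\Psi(0,y)$. Since $Z=\Psi(P(Z,y),y)$, we get
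\begin{equation}\label{E:ift}
|\psi(y)|\leq C,\qquad |Z-\psi(y)|\leq C|P(Z,y)|
\end{equation}
for $|Z-u(0)|<\epsilon$ and $|y-y(0)|<\epsilon$.

The extensions of $u$ and $w$ are uniformly continuous on compact sets. We can thus choose $r$ so that \eqref{E:taylor} holds on $[-r,r]$, and so that $|u(\zeta)-u(0)|<\epsilon$ and $|y(\bar\zeta)-y(0)|<\epsilon$ for $|\zeta|\leq r$, $\imag\zeta\geq0$. Then $g=\psi\circ y$ is continuous on the closed lower half-disc of radius $r$ and holomorphic inside it. By \eqref{E:taylor} and \eqref{E:ift},
\begin{equation}\label{E:contact}
|g|\leq C,\qquad |u(s)-g(s)|\leq C|s|^{j+1}\quad\text{for } -r\leq s\leq r .
\end{equation}

Let $\gamma_+$ and $\gamma_-$ be the upper and lower halves of the positively oriented circle $|\zeta|=r$, and let $0<t<r/2$. Adding Cauchy's formula for $u$ on the upper half-disc and Cauchy's theorem for $g$ on the lower one, we obtain
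\[
\frac{2\pi i}{j!}\,u^{(j)}(it)
=\int_{\gamma_+}\frac{u(\zeta)\,d\zeta}{(\zeta-it)^{j+1}}
+\int_{\gamma_-}\frac{g(\zeta)\,d\zeta}{(\zeta-it)^{j+1}}
+\int_{-r}^{r}\frac{u(s)-g(s)}{(s-it)^{j+1}}\,ds .
\]
On $\gamma_\pm$ we have $|\zeta-it|\geq r/2$. The last integrand is bounded by \eqref{E:contact}, because $|s-it|\geq|s|$. Hence $|u^{(j)}(it)|\leq C$; in the original notation,
\[
|\partial_1^ju(a_1+it,a')|\leq C,\qquad a\in K,\ 0<t<r/2 .
\]
As $t\to0$, $u(a_1+it,a')$ tends to $u(a)$ uniformly on $K$. So the distribution $\partial_1^ju$ is a function bounded by $C$ in the interior of $K$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Since $M$ is generic, $v\mapsto d\rho_{p_0}(iv)$ maps $T_{p_0}M$ onto $\R^d$. The preimage of $\Gamma$ is open and nonempty, so it contains a basis of $T_{p_0}M$. Shrink $U$ so that $H$ is bounded, and parametrize $M$ near $p_0$ by $X\colon\Om\to M\cap U$, with $X(0)=p_0$ and with $\partial_1X(0),\dots,\partial_qX(0)$ equal to this basis. If $\Om$ is small, \eqref{E:inward} holds with any of $\partial_1,\dots,\partial_q$ in place of $\partial_1$.

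We set $h=H\circ X$ and regard the $L_j$ as vector fields on $\Om$. Using a cutoff, we may assume that $\rho'$ is smooth on all of $\C^{N'}$, and that $\rho'\circ h=0$ on $\Om$. We write $\jet f=(\partial^\beta f)_{|\beta|\leq k_0}$. The first claim is the usual reflection identity, as in \cite{L1,L2}.

\begin{cl}\label{C:identity}
After shrinking $\Om$, there is a $\C^{N'}$-valued polynomial $\Phi(x,Z',\omega)$ in $\omega$, with coefficients smooth on $\Om\times\C^{N'}$, such that on $\Om$
\[
\Phi(x,h,\jet\bar h)=0,\qquad\det\Phi_{Z'}(x,h,\jet\bar h)\neq0 .
\]
\end{cl}

\begin{proof}
If $k_0\geq1$, then $L_jh=0$, so $L_j(\sigma\circ h)=\sigma_{\bar Z'}(h)\cdot L_j\bar h$ for every smooth function $\sigma$ on $\C^{N'}$. By induction on $|\alpha|\leq k_0$,
\[
L^\alpha(\sigma\circ h)=\sum_{|\gamma|\leq|\alpha|}(\partial_{\bar Z'}^\gamma\sigma)(h)\,Q_{\alpha\gamma}(x,\jet\bar h),
\]
where the $Q_{\alpha\gamma}(x,\omega)$ are polynomials in $\omega$ which have smooth coefficients and do not depend on $\sigma$. (For $k_0=0$ this is trivial.) Put
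\[
\Phi_{l\alpha}(x,Z',\omega)=\sum_{|\gamma|\leq|\alpha|}(\partial_{\bar Z'}^\gamma\rho'_l)(Z')\,Q_{\alpha\gamma}(x,\omega).
\]
Taking first $\sigma=\rho'_l$, and then for $\sigma$ the components of $\rho'_{l,Z'}$, we find
\[
\Phi_{l\alpha}(x,h,\jet\bar h)=0,\qquad
(\Phi_{l\alpha})_{Z'}(x,h,\jet\bar h)=L^\alpha(\rho'_{l,Z'}\circ h).
\]
By Definition~\ref{D:nondeg}, $N'$ of these gradients are linearly independent at $0$, and by continuity near $0$. The corresponding $\Phi_{l\alpha}$ are the components of $\Phi$.
\end{proof}

If $k_0=0$, we make one more normalization. In this case $d'=N'$, so we may assume from the outset that linear coordinates are chosen with $T_{p_0'}M'=\R^{N'}$. Then $M'$ is locally a graph over $\R^{N'}$ with small slope, and after shrinking $\Om$,
\begin{equation}\label{E:slope}
|\imag(h(x)-h(x^*))|\leq\tfrac12|h(x)-h(x^*)|,\qquad x,x^*\in\Om .
\end{equation}

Now, for any $k_0$, fix a real-valued $\chi\in C_c^\infty(\Om)$ equal to $1$ on an open neighbourhood $\Om_0$ of $0$. Write $\chi h=u+b$ as in Lemma~\ref{L:split}, with $k=k_0$.

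\begin{cl}\label{C:holder}
The function $u$ satisfies \eqref{E:holder}.
\end{cl}

\begin{proof}
If $k_0\geq1$, this is clear, since $u$ and $\partial_1u$ are bounded. For $k_0=0$ we use the standard method of difference quotients. Let $\delta_sf=f(\cdot+se_1)-f$, and let $\|\cdot\|$ be the $L^2$-norm on a line parallel to $e_1$. For small $s$,
\[
\delta_su=\chi\,\delta_sh+R,\qquad R=(\delta_s\chi)\,h(\cdot+se_1)-\delta_sb .
\]
Since $h$ is bounded and $\hat b$ is rapidly decreasing, $\|R\|\leq C|s|$, with $C$ independent of the line. By Lemma~\ref{L:split}(ii), on almost every line $u$ is square integrable with spectrum in $[0,\infty)$. On such a line $\delta_su$ is orthogonal to its conjugate. Together with \eqref{E:slope}, this gives
\[
\tfrac1{\sqrt2}\|\delta_su\|=\|\imag\delta_su\|\leq\tfrac12\|\chi\,\delta_sh\|+\|R\|\leq\tfrac12\|\delta_su\|+\tfrac32\|R\| .
\]
Thus $\|\delta_su\|\leq C|s|$, and so $\|\partial_1u\|\leq C$. The Cauchy--Schwarz inequality yields \eqref{E:holder} on almost every line, and continuity yields it on all of them.
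\end{proof}

We can now finish the proof. By Lemma~\ref{L:split}(iii), $u$ and $w=\jet u$ extend up. On $\Om_0$ we have $h=u+b$. By Claims~\ref{C:identity} and~\ref{C:holder}, Theorem~\ref{T:reflect} applies on $\Om_0$ to $u$, $w$ and the map
\[
(x,Z',\omega)\longmapsto\Phi\bigl(x,\,Z'+b(x),\,\omega+\jet\bar b(x)\bigr).
\]
So $\partial_1^jh=\partial_1^ju+\partial_1^jb$ is locally bounded on $\Om_0$ for every $j$.

By the choice of $X$, the same argument applies to each coordinate $x_l$ in place of $x_1$. For $\varphi\in C_c^\infty(\Om_0)$, all the derivatives $\partial_l^j(\varphi h)$ are therefore bounded functions with compact support. Hence $\xi_l^{\,j}\,\widehat{\varphi h}(\xi)$ is bounded for all $l$ and $j$, which means that $\widehat{\varphi h}$ is rapidly decreasing. Thus $h$ is smooth on $\Om_0$, and $H$ is smooth near $p_0$. \qed

\end{document}
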